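\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A double copy for any number of punctures at genus $g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a double-copy formula for integrals over the configuration space of any number of points on a compact Riemann surface of any genus, with coefficients in local systems of any rank. Loop momenta enter as a local system of infinite rank. This gives a KLT relation for $g$-loop closed-string integrals at arbitrary fixed moduli, in which all punctures and all loop momenta are integrated. The left-movers are ordered along the edges of a graph, the right-movers are ordered along the dual graph, and the kernel is an explicit phase. The same theorem gives the double copy of non-Abelian Kronecker forms and of products of single-valued polylogarithm kernels. We check the formula analytically at genus zero and one.
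\end{abstract}

\section{Introduction}

A closed-string integral runs over the positions of punctures on a Riemann surface. Its integrand pairs a holomorphic multivalued form with an antiholomorphic one, and a \emph{double copy} rewrites it as a bilinear in contour integrals of the two forms. On the sphere this is known for any number of punctures \cite{KLT}, and the kernel is the inverse of a matrix of twisted intersection numbers \cite{Mizera}.

Pokraka, Ren and Rodriguez \cite{PRR} found a double copy at genus $g$. It applies to one integrated puncture and a local system of rank one, with the loop momenta frozen by a reality condition. They leave two problems open: to integrate over several punctures, and to treat non-Abelian Kronecker forms. We solve both.

\subsection{A motivating example}

For holomorphic differentials $\omega,\eta$, the Riemann bilinear relation can be written as
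\begin{equation}\label{eq:riemann}
\int_\Sigma\omega\wedge\bar\eta=\sum_e\int_e\omega\int_{e^*}\bar\eta\,.
\end{equation}
Here $e$ runs over the $2g$ edges $\mathfrak A_I,\mathfrak B_I$ of a canonical dissection. The dual edges $e^*$ are homologous to $\mathfrak B_I$ and $-\mathfrak A_I$.

Now take $n$ punctures with momenta $k_i$, and set $s_{ij}=k_i\cdot k_j$. We will show that the closed-string integral over all punctures and all loop momenta $\ell$ equals
\begin{equation}\label{eq:intro}
\int\d\ell\;\sum_{\sigma\sim\rho}e^{i\pi s(\sigma,\rho)}\,A_\sigma(\ell)\,\tilde A_\rho(\ell)\,.
\end{equation}
In $A_\sigma$ the holomorphic form is integrated with the punctures placed on the edges in the order $\sigma$. In $\tilde A_\rho$ the antiholomorphic form is integrated with each puncture moved to the corresponding dual edge, in the order $\rho$. The number $s(\sigma,\rho)$ is the sum of the $s_{ij}$ over pairs that share an edge and are ordered differently by $\sigma$ and $\rho$. Thus each term of \eqref{eq:riemann} carries its own copy of the tree-level phases of Kawai, Lewellen and Tye (KLT).

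\subsection{Physical motivation}

Chiral splitting factorizes a closed-string \emph{integrand} at fixed loop momenta \cite{DP}. To factorize the integrals over the punctures, one must deal with the shift of the loop momenta that occurs when a puncture goes around a $\mathfrak B$-cycle.

There have been two approaches. The one-loop KLT relation of Stieberger \cite{Stieberger}, and its homological version by Mazloumi and Stieberger \cite{MS}, allow several integrations but require a rectangular torus, $\Re\tau=0$. The formulas of \cite{GP,BPRR} at genus one and of \cite{PRR} at genus $g$ allow any complex structure but only one integration. Formula \eqref{eq:intro} has neither restriction. To our knowledge it is new already at genus one.

\subsection{Mathematical motivation}

A double copy is a twisted period relation \cite{CM,HY}. The usual derivation chooses bases of twisted cycles, computes their intersection matrix and inverts it. Non-commutative versions have recently been worked out on the sphere \cite{KOZ,NPST,TZ}, and Goto has determined the cohomology of a two-variable integral at genus one \cite{Goto}. For string integrals this route meets two obstacles. The local system has infinite rank. Also, when all punctures are integrated, momentum conservation makes some local monodromies trivial, so the standard regularization of cycles fails. We avoid both obstacles by deforming the diagonal directly, which produces the kernel with no inversion.

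Several ingredients are known. Felder and Silvotti used twisted homology of higher rank on configuration spaces of surfaces to study minimal models \cite{FS}. Bases of points ordered along arcs are standard in the theory of homological representations \cite{Bigelow,AP}, including for Heisenberg local systems on surfaces with boundary \cite{BPS,Blanchet}. Deforming the diagonal by a flow is a classical device of Morse theory \cite{HL}, and cells labelled by a horizontal and a vertical ordering appear in \cite{KLT,KS}. Our contribution is the resulting explicit period relation at every genus, its proof for singular forms of arbitrary rank, and its application to string integrals.

\subsection{Summary of the paper}

Section \ref{sec:prelim} fixes the geometry. Section \ref{sec:integrals} defines the integrals and the local system of loop momenta, and section \ref{sec:hom} introduces the contours. Section \ref{sec:dc} proves the general double copy (Theorem \ref{thm:main}) and the relation \eqref{eq:intro} (Theorem \ref{thm:klt}). Section \ref{sec:kron} treats polylogarithm kernels, section \ref{sec:ex} gives examples, and section \ref{sec:concl} concludes. The appendices contain the proof of an analytic lemma and a check at genus one.

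\section{Preliminaries on Riemann surfaces and their configuration spaces}\label{sec:prelim}

Let $\Sigma$ be a compact Riemann surface of genus $g$ with punctures $z_1,\dots,z_n$. We integrate over $z_1,\dots,z_m$ and keep the other $r=n-m\ge0$ punctures fixed. Repeated indices $I,J,K$ are summed from $1$ to $g$.

\subsection{The prime function}

For $g\ge1$, let $\omega_I$ be the normalized holomorphic differentials and $\nu_I$ their primitives. Let $\Omega$ be the period matrix, $Y=\Im\Omega$, and $Y^{IJ}$ the entries of $Y^{-1}$.

In a global coordinate on the universal cover $\tilde\Sigma$, the prime function $E(z,z')$ is holomorphic and antisymmetric. It has a simple zero where $z$ and $z'$ have the same image in $\Sigma$, and no other zeros. If a deck transformation $\gamma$ has homology class $a_I\mathfrak A_I+b_I\mathfrak B_I$, then \cite{Fay}
\begin{equation}\label{eq:deck}
\nu_I(\gamma z)=\nu_I(z)+a_I+\Omega_{IJ}b_J\,,\qquad
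E(\gamma z,z')=h_\gamma(z)\,e^{2\pi i\,b_I\nu_I(z')}E(z,z')\,,
\end{equation}
where $h_\gamma$ is holomorphic, nowhere zero and independent of $z'$. The string Green's function is
\begin{equation}
G(z,z')=\log|E(z,z')|^2-2\pi Y^{IJ}\Im[\nu_I(z)-\nu_I(z')]\,\Im[\nu_J(z)-\nu_J(z')]\,.
\end{equation}

\subsection{Dissections and their duals}\label{sec:diss}

A \emph{dissection} is a connected graph $\Gamma\subset\Sigma$, with $N\ge1$ oriented edges, whose complement is a union of open discs, the faces. Choose a centre in each face. Let $V$ be the set of vertices and $V^*$ the set of centres. We require that $M=V\cup V^*$ contain the fixed punctures, and we call the other points of $M$ \emph{auxiliary}. The dual edge $e^*$ joins the centres on the two sides of $e$. It crosses $e$ once, and we orient it so that $(e,e^*)$ is positive.

For $r=0$ one can take a canonical dissection, with $N=2g$ and two auxiliary points. For $r\ge2$ one can avoid auxiliary points, and then $N=2g+r-2$ by Euler's formula.

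Join each centre to the corners of its face. Together with the edges and dual edges, this cuts $\Sigma$ into $4N$ triangles. Each has a vertex, a crossing point and a centre as its corners, and we give it homogeneous barycentric coordinates $[\mu_0:\mu_1:\mu_2]$ in that order. We take these coordinates to agree on common sides and to be piecewise analytic. That is, each triangle is a finite union of closed polygons, near each of which its parametrization extends real-analytically.\footnote{This can always be arranged by an isotopy fixing $M$. A geodesic triangulation for a metric of constant curvature gives $\Sigma$ a piecewise linear structure with analytic simplices, and all our choices can be made piecewise linear.}

The four triangles around $e\cap e^*$ form an open quadrilateral $\Diamond_e$, on which $\mu_1>0$. With suitable signs,
\begin{equation}\label{eq:xy}
x=\pm\mu_0/\mu_1\,,\qquad y=\pm\mu_2/\mu_1
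\end{equation}
identify $\Diamond_e$ with $\R^2$, preserving orientation. The edge $e$ becomes the oriented $x$-axis, and $e^*$ the oriented $y$-axis.

\subsection{Collisions of punctures}

Our integration domain is
\begin{equation}
X=\{(z_1,\dots,z_m)\in(\Sigma\setminus M)^m:\ z_i\ne z_j\text{ for }i\ne j\}\,.
\end{equation}
It has a smooth projective compactification $\bar X\to\Sigma^m$ whose boundary has normal crossings \cite{FM}. There is one boundary divisor $\cD_S$ for each set $S\subset\{1,\dots,m\}\cup M$ that has at least two elements and contains at most one point of $M$. It describes the collision of the points of $S$. Divisors meet only if their sets form a \emph{nested} family, meaning that any two are disjoint or one contains the other.

Embed $\Sigma$ in a projective space and let $d(z,z')$ be the squared chordal distance. Near the diagonal it equals $|z-z'|^2$ times a positive analytic function. We will use the regulator
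\begin{equation}
\Delta(z)=\prod_{i<j\le m}d(z_i,z_j)\prod_{i\le m}\prod_{v\in M}d(z_i,v)\,.
\end{equation}
In coordinates where the boundary of $\bar X$ is $t_1\cdots t_k=0$, it is a positive analytic function times $\prod_{a\le k}|t_a|^{2c_a}$, with integers $c_a\ge1$.

\section{Genus-$g$ hypergeometric integrals in several variables}\label{sec:integrals}

Let $\cL$ and $\tilde\cL$ be local systems on $X$ with a flat bilinear pairing $\la\,,\ra$ to $\C$. The fibres may be Fr\'echet spaces, in which case the monodromies and the pairing are assumed continuous. Let $\psi$ be a holomorphic $m$-form with values in $\cL$, and $\tilde\psi$ an antiholomorphic $m$-form with values in $\tilde\cL$. The \emph{complex integral} is
\begin{equation}\label{eq:J}
J(\psi,\tilde\psi)=(-1)^{m(m-1)/2}\int_X\la\psi\wedge\tilde\psi\ra\,.
\end{equation}
The sign puts the differentials in the order $\prod_i\d z_i\wedge\d\bar z_i$.

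\subsection{Regularization}

We call $\psi$ \emph{regular} if, near each boundary point, its branches are finite sums of terms
\begin{equation}\label{eq:regular}
h(t)\prod_{a\le k}t_a^{\kappa_a}(\log t_a)^{l_a}\;\frac{\d t_1\wedge\dots\wedge\d t_m}{t_1\cdots t_k}\,.
\end{equation}
Here $h$ is holomorphic and vector-valued, $l_a\in\Z_{\ge0}$, and $\kappa_a$ belongs to a finite set of \emph{exponents} attached to the divisor $t_a=0$. For $\tilde\psi$ we replace $t$ by $\bar t$. A pair of regular forms is \emph{non-resonant} if
\begin{equation}\label{eq:NR}
\sum_{S\in\mathcal N}n_S\,\kappa_S+\sum_{S\in\tilde{\mathcal N}}\tilde n_S\,\tilde\kappa_S\notin\Z_{\le0}
\end{equation}
for all nested families $\mathcal N,\tilde{\mathcal N}$, all exponents $\kappa_S$ of $\psi$ and $\tilde\kappa_S$ of $\tilde\psi$, and all integers $n_S,\tilde n_S\ge0$ that are not all zero. This is automatic if every exponent has positive real part. In particular, trivial local monodromy is allowed.

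A \emph{tame chain} in $X\times X$ is a finite sum of maps $F\circ R:A\to X\times X$ of the following kind. The set $A\subset\R^d$ is bounded, open and semialgebraic. The map $R$ is rational, and it is bounded and without poles on $A$. The map $F$ is real-analytic near the closure of $R(A)$, with values in $\Sigma^{2m}$. We load each $A$ with a flat pairing between the pull-back of $\cL$ from the first factor and that of $\tilde\cL$ from the second. Tame chains in $X$ are defined likewise, and are loaded with a flat trivialization.

\begin{lem}\label{lem:reg}
Let $(\psi,\tilde\psi)$ be non-resonant. Set $\delta=\Delta(z)\Delta(w)$, and let $\theta$ be $1$ or $\d\log\delta$. The integral of $\delta^\lambda\,\theta\wedge\la\psi(z)\wedge\tilde\psi(w)\ra$ over a tame chain converges absolutely for large $\Re\lambda$. It continues meromorphically in $\lambda$ and is holomorphic at $\lambda=0$. The same holds for $\Delta^\lambda\psi$ and $\Delta^\lambda\tilde\psi$ on tame chains in $X$. If all exponents have positive real part, these integrals converge absolutely at $\lambda=0$.
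\end{lem}

The proof is in appendix \ref{app:reg}. All our integrals, including \eqref{eq:J}, are defined as these values at $\lambda=0$. This is the usual analytic continuation in the exponents, and it agrees with the ordinary integral whenever that converges absolutely.

\subsection{The local system of loop momenta}

Let $g\ge1$, $n\ge4$ and $D\ge4$. Take momenta $k_i\in\C^D$ with $k_i^2=0$ and $\sum_ik_i=0$, where the product is Euclidean and complex bilinear. Set $s_{ij}=k_i\cdot k_j$ and $s_S=\sum_{i<j\in S}s_{ij}$. The chiral Koba--Nielsen factor \cite{DP} is
\begin{equation}\label{eq:KN}
\cI(z,\ell)=\exp\Big(i\pi\,\Omega_{IJ}\,\ell^I\!\cdot\ell^J+2\pi i\sum_{j=1}^n\ell^I\!\cdot k_j\,\nu_I(z_j)+\sum_{i<j}s_{ij}\log E(z_i,z_j)\Big)\,.
\end{equation}
Its partner $\tilde\cI(w,\ell)$ is obtained by conjugating everything except $\ell$ and the $k_j$, with $w_j=z_j$ for $j>m$. We write $\int\d\ell$ for the integral over $\ell=(\ell^1,\dots,\ell^g)\in\R^{gD}$. A Gaussian integration gives
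\begin{equation}\label{eq:gauss}
\int\d\ell\;\cI(z,\ell)\,\tilde\cI(w,\ell)=\det(2Y)^{-D/2}\exp\sum_{i<j}s_{ij}\Big(\log E(z_i,z_j)+\overline{\log E(w_i,w_j)}-\pi Y^{IJ}\zeta_{iI}\zeta_{jJ}\Big),
\end{equation}
where $\zeta_{iI}=\nu_I(z_i)-\overline{\nu_I(w_i)}$. At $w=z$, momentum conservation turns the exponent into $\sum_{i<j}s_{ij}G(z_i,z_j)$.

Let $\mathcal V$ be the Fr\'echet space of entire functions $u$ on $\C^{gD}$ for which $\sup_{|\Im\ell|\le R}e^{R|\ell|}|u(\ell)|$ is finite for every $R$. Since $Y>0$, the product of $\cI(z,\cdot)$ with any polynomial lies in $\mathcal V$ and depends holomorphically on $z$.

\begin{prop}\label{prop:locsys}
The functions $\cI$ and $\tilde\cI$ are sections of local systems $\cL_k$ and $\tilde\cL_k$ on $X$ with fibre $\mathcal V$. The pairing $\la u,\tilde u\ra=\int\d\ell\,u\tilde u$ is flat.
\end{prop}

\begin{proof}
The group $\pi_1(X)$ is generated by loops in which one point moves, say from $z_i$ to $\gamma z_i$. By \eqref{eq:deck}, $\log E(z_i,z_j)$ changes by $\log h_\gamma(z_i)+2\pi i\,b_I\nu_I(z_j)+2\pi iN_j$, with $N_j\in\Z$. The first term drops out of \eqref{eq:KN} because $\sum_js_{ij}=0$. Using $k_i^2=0$, we find
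\begin{equation}\label{eq:mono}
\cI\mapsto c\,e^{2\pi i\,a_I\ell^I\cdot k_i}\,\cI(z,\ell+bk_i)\,,\qquad
\tilde\cI\mapsto c^{-1}e^{-2\pi i\,a_I\ell^I\cdot k_i}\,\tilde\cI(z,\ell+bk_i)\,,
\end{equation}
where $(\ell+bk_i)^I=\ell^I+b_Ik_i$ and $c=\exp(2\pi i\sum_jN_js_{ij})$.

These operations are continuous automorphisms of $\mathcal V$. For a general loop, the shift and the linear exponent are fixed by the homology classes of the strands. The constant is then fixed by the continuation of $\cI$. Hence the operations form a representation of $\pi_1(X)$. The prefactors cancel in the pairing, and Cauchy's theorem removes the shift.
\end{proof}

A \emph{chiral integrand} is a meromorphic $m$-form $\varphi(z,\ell)$ on $\tilde\Sigma^m$ that is polynomial in $\ell$, has poles only where two punctures coincide on $\Sigma$, and satisfies
\begin{equation}
\varphi(\dots,\gamma z_i,\dots,\ell)=\varphi(z,\ell+bk_i)\,.
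\end{equation}
This is the homology invariance of chiral splitting \cite{DP,DMPS}. With an antiholomorphic $\tilde\varphi$ of the same kind, the closed-string integral is
\begin{equation}\label{eq:closed}
J(\cI\varphi,\tilde\cI\tilde\varphi)=(-1)^{m(m-1)/2}\int_{\Sigma^m}\int\d\ell\;\cI\,\tilde\cI\;\varphi\wedge\tilde\varphi\,.
\end{equation}

Let $o_S\ge0$ be the order of the pole along $\cD_S$ of the coefficient of $\d z_1\wedge\dots\wedge\d z_m$. We impose on $\varphi$ and $\tilde\varphi$ the \emph{pole condition}
\begin{equation}\label{eq:pole}
o_S\le|S|-2\quad\text{whenever $\cD_S$ is a collision of $n-1$ or $n$ punctures.}
\end{equation}
For these collisions $s_S$ vanishes identically, so no continuation in the momenta can regulate them. The condition is empty if $r\ge3$. For any $r$, it holds if each term has at most $n-3$ factors with a simple pole.

\begin{prop}\label{prop:generic}
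Assume \eqref{eq:pole}. The pair $(\cI\varphi,\tilde\cI\tilde\varphi)$ is non-resonant for generic momenta, that is, outside a countable union of hypersurfaces.
\end{prop}

\begin{proof}
Let $S'$ be $S$ with its auxiliary point, if any, removed. Scaling the $|S|-1$ relative positions shows that $\cI\varphi$ is regular, with exponents
\begin{equation}\label{eq:kappa}
\kappa_S=s_{S'}+|S|-1-o_S\,.
\end{equation}
The same holds for $\tilde\cI\tilde\varphi$. We have $o_S\le o_{S'}$, where $o_{S'}=0$ if $|S'|=1$. Indeed, write $\varphi$ locally as a holomorphic numerator over a product of differences $z_i-z_j$. Moving the collision to an auxiliary point keeps the order of the denominator and cannot lower that of the numerator.

Call $S$ trivial if $|S'|=1$ or $|S'|\ge n-1$. Then $s_{S'}=0$, and $\kappa_S$ is a positive integer by \eqref{eq:pole}. So \eqref{eq:NR} holds if only trivial sets occur in it.

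Suppose that a non-trivial $S_0$ occurs with positive coefficient. The momenta form an irreducible variety \cite[Theorem 2.1]{RSS}. It therefore suffices to show that $L=\sum n_Ss_{S'}+\sum\tilde n_Ss_{S'}$ is not constant, for then $L\notin\Z$ generically. Choose two punctures in $S_0'$ and two outside, and set all other momenta to zero. Each $s_{S'}$ becomes one of the four-point invariants $s,t,u$ if $S'$ contains exactly two of the four punctures, and zero otherwise. Sets giving different invariants cannot be nested. So each of the two families contributes at most one invariant, and $L=c_1s+c_2t+c_3u$ with some $c_a>0$ and some $c_b=0$. Since $s+t+u=0$ is the only relation, $L$ is not constant.
\end{proof}

\section{Twisted homology of the configuration space}\label{sec:hom}

An \emph{ordering} $\sigma=(\sigma_e)$ distributes the labels $1,\dots,m$ into ordered lists, possibly empty, one for each edge. There are $N(N+1)\cdots(N+m-1)$ orderings.

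Let $U_\sigma\subset X$ be the set where the points of each list $\sigma_e$ lie in $\Diamond_e$ with increasing $x$-coordinates. Define $U^*_\sigma$ in the same way with $y$-coordinates. The contours are
\begin{equation}
C_\sigma=U_\sigma\cap\{y_1=\dots=y_m=0\}\,,\qquad C^*_\sigma=U^*_\sigma\cap\{x_1=\dots=x_m=0\}\,,
\end{equation}
oriented by $\d x_1\wedge\dots\wedge\d x_m$ and $\d y_1\wedge\dots\wedge\d y_m$. They are locally finite cycles, consisting of ordered points on $\Gamma$ and on its dual.

All four sets are convex in the coordinates \eqref{eq:xy}. Let $\cL_\sigma$ and $\tilde\cL_\rho$ be the spaces of flat sections over $U_\sigma$ and $U^*_\rho$. The \emph{periods} are
\begin{equation}
I_\sigma=\int_{C_\sigma}\psi\in\cL_\sigma\,,\qquad\tilde I_\rho=\int_{C^*_\rho}\tilde\psi\in\tilde\cL_\rho\,.
\end{equation}
The next proposition says when the contours form a basis. It is a variant of results in \cite{Bigelow,AP,BPS}, and the double copy does not depend on it.

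\begin{prop}\label{prop:basis}
Suppose that $T_S-1$ is invertible whenever $S$ contains a centre, where $T_S$ is the monodromy of $\cL$ around $\cD_S$. Then $H^j_c(X,\cL)=0$ for $j\ne m$, and restriction to the $C_\sigma$ gives $H^m_c(X,\cL)\cong\bigoplus_\sigma\cL_\sigma$. The same holds for the $C^*_\rho$, with vertices in place of centres.
\end{prop}

\begin{proof}
Stratify $X$ by recording which points lie in each face and how the rest are ordered on $\Gamma$. The strata with all points on $\Gamma$ are the $m$-cells $C_\sigma$, and their union is closed.

In any other stratum some face is occupied. Rotating its points about the centre shows that the stratum is the product of a circle and another space. The monodromy along this circle is conjugate to some $T_S$. The cohomology of the circle is the kernel and cokernel of $T_S-1$, so it vanishes. Hence the compactly supported cohomology of the stratum vanishes. Filtering by the number of points on $\Gamma$ gives $H^\bullet_c(X,\cL)\cong\bigoplus_\sigma H^\bullet_c(C_\sigma,\cL)$.
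\end{proof}

For $\cL_k$ we have $T_S=e^{2\pi is_{S'}}$. If $r\ge3$ and there are no auxiliary points, both families are therefore bases for generic momenta. Each has $(2g+n-3)!/(2g+r-3)!$ elements. At $m=1$ this is the dimension $2g+n-3$ found in \cite{PRR}.

\section{Double copy relations}\label{sec:dc}

\subsection{The double copy for arbitrary local systems}

Write $\sigma\sim\rho$ if $\sigma_e$ and $\rho_e$ contain the same labels for every edge $e$. In that case $U_\sigma\cap U^*_\rho$ is convex and non-empty. Evaluating the flat pairing there defines the \emph{kernel}
\begin{equation}
K_{\sigma\rho}:\cL_\sigma\times\tilde\cL_\rho\to\C\,,\qquad K_{\sigma\rho}(u,\tilde u)=\la u,\tilde u\ra\big|_{U_\sigma\cap U_\rho^*}\,.
\end{equation}

\begin{thm}\label{thm:main}
For every genus, every dissection, every $m\ge1$ and every non-resonant pair,
\begin{equation}\label{eq:main}
J(\psi,\tilde\psi)=\sum_{\sigma\sim\rho}K_{\sigma\rho}(I_\sigma,\tilde I_\rho)\,.
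\end{equation}
\end{thm}

\begin{proof}
The form $\psi(z)\wedge\tilde\psi(w)$ is closed on $X\times X$, and $J$ is, up to sign, its integral over the diagonal. We deform the diagonal.

\emph{Step 1: the deformation.} For $0\le\epsilon\le1$, define on each triangle
\begin{equation}
p_\epsilon[\mu_0:\mu_1:\mu_2]=[\mu_0:\mu_1:\epsilon\mu_2]\,,\qquad
q_\epsilon[\mu_0:\mu_1:\mu_2]=[\epsilon\mu_0:\mu_1:\mu_2]\,.
\end{equation}
These maps agree on common sides. For $\epsilon>0$ they are homeomorphisms of $\Sigma$ that fix $M$, and $p_1=q_1=\mathrm{id}$. The map $p$ is continuous on $[0,1]\times(\Sigma\setminus V^*)$, and $q$ is continuous on $[0,1]\times(\Sigma\setminus V)$. On $\Diamond_e$ they read
\begin{equation}\label{eq:boost}
p_\epsilon(x,y)=(x,\epsilon y)\,,\qquad q_\epsilon(x,y)=(\epsilon x,y)\,.
\end{equation}
Let them act on all $m$ points, and set
\begin{equation}
\Phi(\epsilon,\xi)=(p_\epsilon\xi,\,q_\epsilon\xi)\,,\qquad W=\{(\epsilon,\xi)\in[0,1]\times X:\ \Phi(\epsilon,\xi)\in X\times X\}\,.
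\end{equation}
The set $W$ is open in $[0,1]\times X$ and contains $(0,1]\times X$.

The map $\Phi:W\to X\times X$ is proper. To see this, take a sequence in $W$ whose image tends to $(z,w)\in X\times X$, and pass to a subsequence tending to $(\epsilon,\xi)\in[0,1]\times\Sigma^m$. If $\xi_i\in V$, continuity of $p$ gives $z_i\in V$. If $\xi_i\in V^*$, continuity of $q$ gives $w_i\in V^*$. Both are impossible, so $p$ and $q$ are continuous at the limit. Then $\xi_i=\xi_j$ would give $z_i=z_j$. Hence $(\epsilon,\xi)\in W$.

\emph{Step 2: the end $\epsilon=0$.} Let $(0,\xi)\in W$. A point with $\mu_1=0$ is sent to a vertex by $p_0$, so every $\xi_i$ lies in some $\Diamond_e$. By \eqref{eq:boost}, the remaining requirement is that points in the same $\Diamond_e$ have distinct $x$-coordinates and distinct $y$-coordinates. Therefore
\begin{equation}
W\cap\{\epsilon=0\}=\bigsqcup_{\sigma\sim\rho}U_\sigma\cap U_\rho^*\,,
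\end{equation}
and $\Phi$ maps $U_\sigma\cap U^*_\rho$ bijectively onto $C_\sigma\times C_\rho^*$. The orientations $\prod_i\d x_i\wedge\d y_i$ and $\d^mx\wedge\d^my$ differ by $(-1)^{m(m-1)/2}$, which cancels the sign in \eqref{eq:J}.

\emph{Step 3: the pairing.} Increasing $\epsilon$ is a deformation retraction of $W$ onto $\{1\}\times X$. So the pairing extends uniquely to a flat pairing between $p^*\cL$ and $q^*\tilde\cL$ on $W$. For $\xi\in U_\sigma\cap U_\rho^*$, the path $\epsilon\mapsto\Phi(\epsilon,\xi)$ stays in $U_\sigma\times U^*_\rho$ by \eqref{eq:boost}. The extended pairing at $(0,\xi)$ is therefore $K_{\sigma\rho}$.

\emph{Step 4: Stokes' theorem.} On $W$, put $\eta=\la p^*\psi\wedge q^*\tilde\psi\ra$ and $\delta=\Delta(p_\epsilon\xi)\Delta(q_\epsilon\xi)$. Locally $\eta$ is the pull-back of a smooth closed form. The map $\Phi$ is locally Lipschitz in barycentric coordinates, so Stokes' theorem applies to such pull-backs. Cutting $W$ according to which polygons contain the points $p_\epsilon\xi_i$ and $q_\epsilon\xi_i$ shows that $W$ and its two ends are tame chains, up to sets of measure zero.

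Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $c>0$ the form $\chi(\delta/c)\,\delta^\lambda\eta$ has compact support in $W$, because $\Phi$ is proper. Its differential is
\begin{equation}
\Big(\lambda\,\chi(\delta/c)+\frac\delta c\,\chi'(\delta/c)\Big)\,\delta^\lambda\,\d\log\delta\wedge\eta\,.
\end{equation}
The bracket is bounded uniformly in $c$ and tends pointwise to $\lambda$ as $c\to0$. For large $\Re\lambda$, Lemma \ref{lem:reg} allows dominated convergence. Stokes' theorem, Steps 2 and 3, and Fubini's theorem then give
\begin{equation}
(-1)^{m(m-1)/2}\int_X\Delta^{2\lambda}\la\psi\wedge\tilde\psi\ra-\sum_{\sigma\sim\rho}K_{\sigma\rho}\Big(\int_{C_\sigma}\Delta^\lambda\psi,\int_{C_\rho^*}\Delta^\lambda\tilde\psi\Big)=\pm\lambda\int_W\delta^\lambda\,\d\log\delta\wedge\eta\,.
\end{equation}
By Lemma \ref{lem:reg}, every integral here continues to a function holomorphic at $\lambda=0$. The right side vanishes there.
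\end{proof}

\begin{rmk}
The proof also applies, with no regulator, to smooth closed forms of compact support. When the contours are bases, $K$ is therefore the cohomology intersection pairing written in terms of periods. So wherever the twisted period relations of \cite{CM} apply, $K$ is the inverse of the homology intersection matrix, up to conventions for sign and transposition.
\end{rmk}

\subsection{The KLT relation for higher-genus string integrals}

To make the kernel explicit we fix branches. Number the edges, and lift each $\Diamond_e$ and each fixed puncture to $\tilde\Sigma$. For $e>e'$ the prime function has no zeros on $\Diamond_e\times\Diamond_{e'}$, and we choose a continuous logarithm there. We do the same when one or both arguments are fixed punctures.

For two points $z,z'\in\Diamond_e$, consider the vector from $z'$ to $z$ in the $(x,y)$-plane. The pairs for which it has argument in $(-\pi/2,\pi)$ form a contractible set. Choose a continuous logarithm $L_e(z,z')$ of $E$ on this set.

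Define $\cI_\sigma$ on $U_\sigma$ by \eqref{eq:KN} with these logarithms, using $L_e(z_i,z_j)$ when $i$ comes after $j$ in $\sigma_e$. Define $\tilde\cI_\rho$ on $U_\rho^*$ with the conjugate logarithms, using $\overline{L_e(w_i,w_j)}$ when $i$ comes after $j$ in $\rho_e$. These are constant multiples of branches of $\cI$ and $\tilde\cI$. Set
\begin{equation}
A_\sigma[\varphi](\ell)=\int_{C_\sigma}\cI_\sigma\,\varphi\,,\qquad\tilde A_\rho[\tilde\varphi](\ell)=\int_{C_\rho^*}\tilde\cI_\rho\,\tilde\varphi\,.
\end{equation}
For $\sigma\sim\rho$, let $s(\sigma,\rho)$ be the sum of $s_{ij}$ over the pairs $\{i,j\}$ that share a list and have opposite orders in $\sigma$ and $\rho$.

\begin{thm}\label{thm:klt}
Let $\Sigma$ have genus $g\ge1$, and let $1\le m\le n$. Let $\varphi,\tilde\varphi$ be chiral integrands that satisfy \eqref{eq:pole}. For generic momenta,
\begin{equation}\label{eq:klt}
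(-1)^{m(m-1)/2}\int_{\Sigma^m}\int\d\ell\;\cI\,\tilde\cI\;\varphi\wedge\tilde\varphi
=\int\d\ell\;\sum_{\sigma\sim\rho}e^{i\pi s(\sigma,\rho)}\,A_\sigma[\varphi](\ell)\,\tilde A_\rho[\tilde\varphi](\ell)\,.
\end{equation}
The identity also holds whenever all exponents \eqref{eq:kappa} have positive real part, and then every integral converges absolutely. If $\varphi$ and $\tilde\varphi$ depend polynomially on the momenta, \eqref{eq:klt} is an identity of meromorphic functions of the momenta.
\end{thm}

\begin{proof}
Theorem \ref{thm:main} applies by Propositions \ref{prop:locsys} and \ref{prop:generic}, and meromorphy is shown in appendix \ref{app:reg}. It remains to prove that
\begin{equation}\label{eq:phase}
\cI\,\tilde\cI=e^{i\pi s(\sigma,\rho)}\,\cI_\sigma\,\tilde\cI_\rho\qquad\text{on }U_\sigma\cap U_\rho^*\,.
\end{equation}
On the left, each pair contributes $|E(z_i,z_j)|^{2s_{ij}}$. A pair that is not inverted contributes the same to $\cI_\sigma\tilde\cI_\rho$, since the two factors use conjugate logarithms.

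Now let $i$ come after $j$ in $\sigma_e$ and before $j$ in $\rho_e$. The vector from $z_j$ to $z_i$ then has argument in $(-\pi/2,0)$. The counterclockwise half-turn that exchanges the two points stays in the domain of $L_e$. Along it $\log E$ increases by $i\pi$, because a full turn gives $2\pi i$ and its two halves contribute equally by antisymmetry. So $L_e(z_j,z_i)=L_e(z_i,z_j)+i\pi$, and the pair contributes
\begin{equation}
\exp\Big(s_{ij}L_e(z_i,z_j)+s_{ij}\overline{L_e(z_j,z_i)}\Big)=e^{-i\pi s_{ij}}\,|E(z_i,z_j)|^{2s_{ij}}
\end{equation}
to $\cI_\sigma\tilde\cI_\rho$. This proves \eqref{eq:phase}.
\end{proof}

The kernel depends neither on the moduli nor on the loop momenta. It is block diagonal, and each block is a tensor product over the edges of the phase matrices of \cite{KLT}.

\subsection{Comparison with one integrated puncture}

For $m=1$, the exponent in \eqref{eq:gauss} is linear in $\zeta_1$. Up to a constant, \eqref{eq:gauss} then factorizes into
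\begin{equation}\label{eq:T}
T(z_1)=e^{2\pi i\,s_{1A_I}\nu_I(z_1)}\prod_{j\ge2}E(z_1,z_j)^{s_{1j}}\,,\qquad s_{1A_I}=-Y^{IJ}\sum_{j\ge2}s_{1j}\Im\nu_J(z_j)\,,
\end{equation}
and its antiholomorphic partner. This is the twist of \cite{PRR}, and these $s_{1A_I}$ solve their reality condition. Equation \eqref{eq:klt} reduces to their double copy, written in bases where the kernel is the identity.

For $m\ge2$ and $s_{12}\ne0$, infinite rank is unavoidable. The only factor of \eqref{eq:gauss} that couples $z$ to $w$ is $\exp\big(\pi\sum_{i\ne j}s_{ij}Y^{IJ}\nu_I(z_i)\overline{\nu_J(w_j)}\big)$. As a function of $z$, it is an eigenfunction of the $\mathfrak A_1$-monodromy in $z_1$. The eigenvalue takes infinitely many values as $w_2$ varies, so these functions span a space of infinite dimension. Hence $\exp\sum s_{ij}G(z_i,z_j)$ is not a finite sum of products of holomorphic and antiholomorphic functions, even locally.

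\section{Non-Abelian Kronecker forms and higher-genus polylogarithms}\label{sec:kron}

The Abelian Kronecker forms of \cite{PRR} generate only symmetrized polylogarithm kernels. Since Theorem \ref{thm:main} allows any rank, we can keep the generating letters $\alpha_1,\dots,\alpha_g$ non-commutative. We truncate all series at an arbitrary finite word length.

\subsection{The double copy of non-Abelian Kronecker forms}

The Enriquez kernels are the coefficients of $F_J(z,z')=\sum_{p\ge0}g^{I_1\cdots I_p}{}_J(z,z')\,\alpha_{I_1}\cdots\alpha_{I_p}$ \cite{Enriquez,BBILZ}. This form has at most simple poles, at the lifts of $z'$. It is invariant along $\mathfrak A$-cycles, and along $\mathfrak B_I$ it is multiplied on the left by $e^{-2\pi i\alpha_I}$. Let $\dagger$ conjugate coefficients and reverse words. Then $F_K^\dagger$ is multiplied on the right by $e^{2\pi i\alpha_I}$. The coefficient of any word in $F_K^\dagger F_J$ is therefore a flat pairing.

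Take $T$ from \eqref{eq:T}, with $n\ge4$ and generic real $s_{1j}$ summing to zero. Theorem \ref{thm:main} gives, for every word $I_1\cdots I_p$,
\begin{equation}
\int_\Sigma|T|^2\sum_{q=0}^pg^{I_{q+1}\cdots I_p}{}_J\wedge\overline{g^{I_q\cdots I_1}{}_K}
=\sum_e\sum_{q=0}^p\int_eT\,g^{I_{q+1}\cdots I_p}{}_J\;\overline{\int_{e^*}T\,g^{I_q\cdots I_1}{}_K}\,.
\end{equation}
The second arguments of the kernels are fixed punctures, and the branches on $e$ and $e^*$ agree at the crossing.

\subsection{The double copy of single-valued kernels}

The kernels $f^{I_1\cdots I_p}{}_J(z,z')$ of D'Hoker, Hidding and Schlotterer \cite{DHS} are single-valued $(1,0)$-forms in $z$. They are $O(|z-z'|^{-1})$ near the diagonal, and $f^\varnothing{}_J=\omega_J$. For $z\ne z'$, the coefficient functions of $\Psi_J=\sum_pf^{I_1\cdots I_p}{}_J\,\alpha_{I_1}\cdots\alpha_{I_p}$ satisfy \cite[section 2.2]{DS}
\begin{equation}
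\bar\partial\Psi=\Theta\Psi\,,\qquad(\Theta\Psi)_J=-\pi\,\bar\omega^I(z)\,\alpha_I\Psi_J+\pi\,\bar\omega^K(z')\,\Psi_K\,\alpha_J\,,
\end{equation}
where $\bar\omega^I=Y^{IJ}\bar\omega_J$.

The connection $\d-\Theta$ is flat, since its two terms depend on one point each and act on opposite sides. Let $U$ be an invertible solution of $\d U=\Theta U$. Its entries are polynomials in iterated integrals of the $\bar\omega^I$. Then $h=U^{-1}\Psi$ is meromorphic, with at most simple poles. (See \cite{DESZ} for the relation of such decompositions to Enriquez kernels.) A deck transformation acts by $U\mapsto UC$ and $h\mapsto C^{-1}h$, with a constant matrix $C$.

Taking tensor products, any product of kernels decomposes as a finite sum
\begin{equation}\label{eq:F}
\mathcal F=\bigwedge_{i=1}^mf^{\vec I_i}{}_{J_i}(z_i,z_{j(i)})=\sum_aU_a\,h_a\,,\qquad j(i)\ne i\,,
\end{equation}
with antiholomorphic functions $U_a$ and meromorphic $m$-forms $h_a$ that transform in the same way. Here each series is truncated at the length of the word $\vec I_i$.

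\begin{coro}
Let $\mathcal F$ and $\mathcal F'$ be of the form \eqref{eq:F}. Suppose that $r\ge3$, or that each has at most $n-3$ non-empty words. For generic momenta,
\begin{multline}
(-1)^{m(m-1)/2}\int_{\Sigma^m}e^{\sum_{i<j}s_{ij}G(z_i,z_j)}\,\mathcal F\wedge\overline{\mathcal F'}\\
=\det(2Y)^{D/2}\int\d\ell\;\sum_{a,b}\sum_{\sigma\sim\rho}e^{i\pi s(\sigma,\rho)}\,A_\sigma\big[h_a\overline{U'_b}\big]\,\tilde A_\rho\big[U_a\overline{h'_b}\big]\,.
\end{multline}
\end{coro}

\begin{proof}
Take $\psi=(\cI\,h_a\overline{U'_b})_{a,b}$ and $\tilde\psi=(\tilde\cI\,U_a\overline{h'_b})_{a,b}$. Pair them by summing over $a,b$ and integrating over $\ell$. The matrices $C$ cancel, so the pairing is flat. The hypothesis gives \eqref{eq:pole}, so the proof of Proposition \ref{prop:generic} applies. The extra factors are single-valued on products of lifted quadrilaterals, so the kernel is still given by \eqref{eq:phase}.
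\end{proof}

\section{Examples in genus 0, 1 and 2}\label{sec:ex}

\subsection{The complex Selberg integral}

We first test Theorem \ref{thm:main} for all $m$ against a known evaluation. On the sphere take
\begin{equation}
\psi=\prod_iz_i^{a-1}(1-z_i)^{b-1}\prod_{i<j}(z_i-z_j)^{2c}\,\d^mz\,,\qquad\tilde\psi=\bar\psi\,,
\end{equation}
with $a,b,c>0$ and $a+b+2(m-1)c<1$. Use one edge $e=(0,1)$, with $e^*=\frac12+i\R$. Selberg's integral and its Cauchy form \cite{FW} give, for all orderings,
\begin{align}
I_\sigma&=\prod_{j=0}^{m-1}\frac{\Gamma(a+jc)\,\Gamma(b+jc)\,\Gamma((j+1)c)}{\Gamma(a+b+(m+j-1)c)\,\Gamma(c)}\,,\\
\tilde I_\rho&=(-2\pi i)^m\,e^{-i\pi c\binom m2}\prod_{j=0}^{m-1}\frac{\Gamma(1-a-b-(m+j-1)c)\,\Gamma((j+1)c)}{\Gamma(1-a-jc)\,\Gamma(1-b-jc)\,\Gamma(c)}\,.
\end{align}
Each inversion contributes $e^{2\pi ic}$, so the kernel sums to $m!\,e^{i\pi c\binom m2}\prod_{j=1}^m\sin(\pi jc)/\sin(\pi c)$. With $\gamma(x)=\Gamma(x)/\Gamma(1-x)$, equation \eqref{eq:main} becomes
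\begin{equation}
J=(-2\pi i)^m\,m!\prod_{j=0}^{m-1}\frac{\gamma(a+jc)\,\gamma(b+jc)\,\gamma((j+1)c)}{\gamma(a+b+(m+j-1)c)\,\gamma(c)}\,.
\end{equation}
This is the formula of Dotsenko, Fateev and Aomoto \cite{DF,Aomoto}.

\subsection{A one-loop KLT relation for every $\tau$}

At genus one both factors can be put on the same contours. Let $\Sigma=\C/(\Z+\tau\Z)$ with $\tau=\tau_1+i\tau_2$, let $E(z)=\theta_1(z)/\theta_1'(0)$, and take $m=n$. For ordered lists $P,Q$ that partition the labels, define
\begin{equation}
A(P|Q;\ell)=\int\d^nz\;e^{i\pi\tau\ell^2+2\pi i\sum_j\ell\cdot k_jz_j}\prod_{j\prec i}E(z_i-z_j)^{s_{ij}}\,.
\end{equation}
The points of $P$ are ordered along $(0,1)$ and those of $Q$ along $(0,\tau)$. The relation $j\prec i$ means that $j$ precedes $i$ in the concatenation $PQ$. We take $\log E(z)=\log z+\log(E(z)/z)$, with $0\le\arg z\le\pi$ and the second logarithm vanishing at $z=0$. Let $\tilde A$ be obtained from $A$ by conjugating everything except $\ell$ and the $k_j$.

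\begin{coro}
For every $\tau$ in the upper half-plane,
\begin{multline}\label{eq:torus}
(2\tau_2)^{-D/2}\int_{\Sigma^n}e^{\sum_{i<j}s_{ij}G(z_i,z_j)}\prod_i\d z_i\wedge\d\bar z_i\\
=\int\d\ell\sum_{P,Q}\sum_{P',Q'}(-1)^{|Q|}\,e^{i\pi[s(Q,Q')-s(P,P')]}\,A(P|Q;\ell)\,\tilde A(Q'|P';-\ell)\,,
\end{multline}
where $P'$ and $Q'$ run over the permutations of $P$ and $Q$.
\end{coro}

\begin{proof}
Apply Theorem \ref{thm:klt} to the edges $(0,1)$ and $(0,\tau)$, with centre $v=(1+\tau)/2$. The dual edges run from $v-\tau$ to $v$ and from $v$ to $v-1$. Substitute $w_i=v-w_i'$. By momentum conservation this replaces $\ell$ by $-\ell$.

The first dual edge becomes $(0,\tau)$ with the order reversed, so its phase becomes $e^{i\pi[s_P-s(P,P')]}$. The second becomes $(0,1)$, with a sign $-1$ for each point. The differences along it had argument $\pi$, which gives a factor $e^{-i\pi s_Q}$. The logarithms for pairs on different edges match those in $\tilde A$. We obtain \eqref{eq:torus} with an extra factor $e^{i\pi(s_P-s_Q)}$, and $s_P=s_Q$ for null momenta that sum to zero.
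\end{proof}

Appendix \ref{app:check} tests the phases and the loop integral in this formula independently.

\subsection{The two-loop four-graviton amplitude}

At genus two, put $\varpi_{ij}=\omega_1(z_i)\omega_2(z_j)-\omega_2(z_i)\omega_1(z_j)$ and
\begin{equation}
\mathcal Y=s_{14}\,\varpi_{12}\varpi_{34}-s_{12}\,\varpi_{14}\varpi_{23}\,.
\end{equation}
Up to a kinematic factor and the measure on moduli space, the type II four-point integrand \cite{DPtwo} is \eqref{eq:closed}, with $m=n=4$, $\varphi=\mathcal Y\,\d^4z$, and $\tilde\varphi$ its antiholomorphic partner. These forms have no poles, and all exponents \eqref{eq:kappa} have positive real part when $\Re s_{ij}>-1$. For a canonical dissection, Theorem \ref{thm:klt} writes this integrand at every point of moduli space as a loop integral of a bilinear in absolutely convergent contour integrals. There are $4\cdot5\cdot6\cdot7=840$ contours on each side.

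\section{Conclusion and future directions}\label{sec:concl}

We have extended the genus-$g$ double copy of \cite{PRR} from one integrated puncture to any number, and from rank one to any rank. The kernel is explicit, and the loop momenta are integrated exactly.

Three limitations remain. First, the moduli are fixed, and we do not factorize the integral over them. Second, as in \cite{PRR}, the contour integrals live on $\Sigma$ itself. We have not identified them with amplitudes on a bordered surface, as \cite{Stieberger} does for rectangular tori. Third, for $g\ge2$ the two factors use dual contours. Expanding the $C_\rho^*$ in terms of the $C_\sigma$ would give a symmetric formula like \eqref{eq:torus}.

It would be interesting to expand \eqref{eq:klt} in the $s_{ij}$ and compare the coefficients with the single-valued higher-genus polylogarithms of \cite{BBM}. Since the kernel does not depend on the moduli, the formula may also be a convenient starting point for the field-theory limit.

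\appendix

\section{Analytic continuation on tame chains}\label{app:reg}

We prove Lemma \ref{lem:reg} by the method of Atiyah \cite{Atiyah}. We use Hironaka's theorem in the form stated there. If $F\not\equiv0$ is real-analytic near a point of $\R^d$, there is a proper analytic map from a manifold onto a neighbourhood of that point, which is an isomorphism away from $F=0$, such that the pull-back of $F$ is locally a monomial times a unit.

Applied to a product, this \emph{monomializes} any finite list of functions. We always add the current coordinates to the list, so that unions of orthants pull back to unions of orthants. By properness, a smooth partition of unity reduces an integral to finitely many small charts.

We also need an elementary fact:

\begin{itemize}
\item[$(*)$] If $v$ is a real-analytic vector-valued function and $|v|^2$ is a monomial times a unit, then $v$ is a monomial times a nowhere vanishing analytic vector.
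\end{itemize}
Indeed, if a coordinate $u_j$ divides $|v|^2$, then $v$ vanishes on $u_j=0$. So $u_j$ divides $v$, and we can repeat the argument with $v/u_j$.

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Consider one piece $F\circ R:A\to X\times X$. Monomialize the polynomials that define $A$, and the numerators and denominators of $R$. Up to measure zero, $A$ becomes locally a union of orthants. A quotient of monomials that is bounded on an orthant has no negative powers. So the map to $\Sigma^{2m}$ becomes analytic on each chart.

The inverse of $\bar X\to\Sigma^m$, followed by a projective embedding, is given locally by a holomorphic vector $v$ with no zeros on $X$. Monomialize $|v|^2$ and $\Delta$ for both factors of $X\times X$. By $(*)$, the map lifts analytically to $\bar X\times\bar X$. Let $t_a$ run over the boundary coordinates of both factors. Each $|t_a|^2$ divides $\delta$, so $(*)$ gives
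\begin{equation}
t_a=\text{unit}\cdot\prod_ju_j^{n_{aj}}\,,\qquad n_{aj}\in\Z_{\ge0}\,.
\end{equation}
Hence $\d\log t_a$, $\d\log\bar t_a$ and $\d\log\delta$ are combinations of the $\d u_j/u_j$ and analytic forms.

An open orthant is simply connected, so the pairing is constant on it in flat trivializations. We may take the orthant to be $u_j>0$. Let $B$ be the set of $j$ for which some $n_{aj}>0$. By \eqref{eq:regular}, the integral is a finite sum of terms
\begin{equation}\label{eq:mellin}
\int_{u_j>0}H(u,\lambda)\prod_{j\in B}u_j^{\beta_j+\lambda d_j-1}(\log u_j)^{l_j}\,\d^du\,,\qquad\beta_j=\sum_an_{aj}\kappa_a\,,\quad d_j>0\,.
\end{equation}
Here $H$ is smooth and compactly supported in $u$, and entire in $\lambda$. The integral converges absolutely when every $\Re(\beta_j+\lambda d_j)>0$. Integration by parts continues it meromorphically, with poles only where some $\beta_j+\lambda d_j\in\Z_{\le0}$.

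The divisors through a point of $\bar X\times\bar X$ form two nested families. So each $\beta_j$ has the form \eqref{eq:NR}, and there is no pole at $\lambda=0$. For chains in $X$ the function $H$ is vector-valued, and the same argument applies in each seminorm.
\end{proof}

The resolution depends only on the chain. If $H$ and the exponents depend holomorphically on parameters such as the momenta, \eqref{eq:mellin} is therefore meromorphic in them.

Finally, \eqref{eq:closed} does not depend on the auxiliary points. Let $\Delta'$ be $\Delta$ without the auxiliary factors, and insert $\Delta^\lambda\Delta'^{\lambda'}$. The argument above gives a meromorphic function of $(\lambda,\lambda')$ that is holomorphic at the origin. For large $\Re\lambda'$ the integral converges down to $\lambda=0$. So the two regulators give the same value.

\section{An analytic check in genus 1}\label{app:check}

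On the torus, Proposition \ref{prop:locsys} does not need $k_i^2=0$. The factor $h_\gamma(z_i)^{-k_i^2}$, with $h_\gamma(z)=-e^{-i\pi\tau-2\pi iz}$ for the $\mathfrak B$-cycle, supplies exactly the missing terms of the shift in \eqref{eq:mono}. So \eqref{eq:torus} holds for small $s_{ij}$ and non-null momenta, provided that we keep the factor $e^{i\pi(s_P-s_Q)}$. We test it for $n=2$ and $k_2=-k_1$, at first order in $s=s_{12}$.

Rescale $E$ to $\theta_1/\eta$, where $\eta$ is the Dedekind function, and put $\Lambda=\log(\theta_1/\eta)$. Then $G$ has mean zero, so the left side has no term of order $s$. After the loop integral, the coefficient of $s$ in the integrand on the right is
\begin{equation}
\Lambda+\bar\Lambda+\frac{\pi}{2\tau_2}\big(z_1-z_2+\bar w_1'-\bar w_2'\big)^2+\text{phase}\,,
\end{equation}
where $\Lambda$ and $\bar\Lambda$ are evaluated on the ordered differences of the $z_i$ and of the $w_i'$.

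The product formula and the modular transformation of $\theta_1$ give the mean of $\Lambda$ for two points on $(0,1)$ and for two points on $(0,\tau)$:
\begin{equation}
\Lambda_{\mathfrak A}=\frac{i\pi\tau}6\,,\qquad\Lambda_{\mathfrak B}=\frac{i\pi}2-\frac{i\pi}{6\tau}-\frac{i\pi\tau}6\,.
\end{equation}
For one point on each edge, the mean of $\Lambda+\bar\Lambda$ is $2\pi\tau_2/3$.

The terms with $Q=\varnothing$ have total measure $\bar\tau^2$ and mean phase $i\pi/2$. The terms with $P=\varnothing$ are their complex conjugates. Together they give
\begin{equation}
2\Re\Big[\bar\tau^2\Big(\Lambda_{\mathfrak A}+\overline{\Lambda_{\mathfrak B}}+\frac{i\pi}2+\frac{\pi(1+\bar\tau^2)}{12\tau_2}\Big)\Big]=\frac{\pi}{6\tau_2}\,|\tau|^2(1+|\tau|^2)\,.
\end{equation}
The two mixed terms give
\begin{equation}
-2|\tau|^2\Big[\frac{2\pi\tau_2}3+\frac\pi{2\tau_2}\Big(\frac{2+\tau^2+\bar\tau^2}{12}-\tau_2^2\Big)\Big]=-\frac{\pi}{6\tau_2}\,|\tau|^2(1+|\tau|^2)\,.
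\end{equation}
The sum vanishes for every $\tau$, as required. With the opposite sign of the phase it would not vanish for $\tau_1\ne0$.

\end{document}
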